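\documentclass[prd,aps,a4paper,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Imag}{{\rm Im}\,}
\newcommand{\Real}{{\rm Re}\,}

\begin{document}

\title{Critical collapse of a spherical charged scalar field:
  a neutral mode that carries charge,
  with an application to the charge scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider type-II critical collapse of a charged scalar field in
spherical symmetry. The accepted scaling law for the black hole charge
has exponent $0.883$, but recent simulations have found families of
initial data in which the charge also changes sign periodically. We
show that this law omits a neutral mode. The critical scalar field
oscillates along a straight line in the complex plane, and this line
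can miss the origin by a distance $\chi_0$. For every gauge coupling
$q$ and every $\chi_0\ne0$, we construct smooth solutions, asymptotic
to the Choptuik solution, in which the electric field oscillates
without decay all the way to the singularity. We prove that
perturbations of small energy turn them into arbitrarily small black
holes with $|Q|\sim M^2$ and either sign of $Q$. Assuming the
numerically known mode spectrum of the Choptuik solution, and that its
growing mode leads to collapse, we then prove a two-term scaling law
for the charge on the apparent horizon. Generic families have
$\chi_0\ne0$. Their charge exponent is twice the mass exponent,
$2\gamma\simeq0.748$, with a universal fine structure that reverses
its sign after each period of the mass fine structure. The exponent
$0.883$ belongs to the second term.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
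\section{Introduction}

\subsection{Overview}

Near the threshold $p=p_*$ in a one-parameter family of scalar field
initial data, the black hole mass scales as $(p-p_*)^\gamma$, with
$\gamma\simeq0.374$ \cite{Choptuik93,Gundlach97}. If the field is
charged, the black hole charge is believed to scale as $(p-p_*)^\mu$,
with $\mu\simeq0.883$ and a universal periodic fine structure
\cite{GunMar96}. Gundlach and Martel \cite{GunMar25} resolved this fine
structure, using formulations in null coordinates that can cross the
horizon. They also found a family in which the charge oscillates in
sign, and left this failure of universality unexplained.

In this paper we derive the law
\begin{eqnarray}
\label{law}
{Q\over q}&\simeq&\chi_0\,t^{2\gamma}F_0(\ln t) \nonumber\\
&&+\,\chi_1\,t^{\mu}\left[F_1(\ln t)+\psi_0F_2(\ln t)\right],
\end{eqnarray}
where $t\propto p-p_*$. The constants $\psi_0$, $\chi_0$ and $\chi_1$
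depend on the family, and the functions $F_i$ do not. $F_1$ has the
period of the mass fine structure, while $F_0$ and $F_2$ change sign
over that period. The accepted law is the special case
$\psi_0=\chi_0=0$. Generically $\chi_0\ne0$, and the charge exponent is
then $2\gamma$.

Theorems~\ref{thm:exist} and \ref{thm:pulse} exhibit the effect of
$\chi_0$ in singular solutions and in small black holes. They use only
the existence of the Choptuik solution, which has been proved
\cite{ReiTru19}. Theorems~\ref{thm:scaling} and \ref{thm:generic} and
Proposition~\ref{prop:nonzero} establish (\ref{law}), its genericity
and the non-vanishing of $F_0$. They are conditional on properties of
the {\em uncharged} Choptuik solution that are known only numerically,
and which we list in Sec.~\ref{sec:assumptions}. The derivation in
\cite{GunMar96} relies on the same kind of input. We report no
simulations.

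\subsection{The problem posed by the imaginary perturbations}

Write the scalar field as $\phi=\psi+i\chi$, with the Choptuik solution
real. To leading order, $\chi$ obeys the wave equation on the Choptuik
spacetime. The argument of \cite{GunMar96} is that all modes of $\chi$
decay on small scales $L$, the slowest as $L^\kappa$ with
$\kappa\simeq0.362$. Dimensional analysis then gives
$Q\sim qL^2\chi\sim qL^{2+\kappa}$, and so $\mu=(2+\kappa)\gamma$.

However, $\chi=\text{const}$ solves the wave equation on any
spacetime. It is familiar that this mode has no effect on an uncharged
field, and it cannot be seen in the gradient variables of the mode
analysis. But the current $\psi\nabla_a\chi-\chi\nabla_a\psi$ contains
$\chi$ undifferentiated, and so a constant gives $Q\sim qL^2$. To turn
this remark into a scaling law, one has to show that the constant
survives the nonlinear evolution with $q\ne0$, that generic data excite
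it, and that its contribution does not cancel on the horizon.

We know of the following closely related work:
\begin{itemize}
\item The value $\mu\simeq0.88$ has been measured in
  \cite{HodPiran97,Petryk05,GunMar25} and, most recently, in
  \cite{MaedlerEtAl26}.
\item Mittal, Gundlach and Martel \cite{MitGunMar26} found the sign
  oscillations again in 4+1 dimensions. Their derivation of the
  exponent follows \cite{GunMar96}.
\item The inequality $\mu\ge2\gamma$ was conjectured in
  \cite{GunMar96}, with equality predicted for other matter models, in
  which the critical solution or its growing mode is charged.
\item Zheng \cite{Zheng26} constructed charged naked singularities from
  $C^{1,\alpha}$ data by perturbing continuously self-similar
  solutions. He lists the analogue for critical collapse as an open
  problem. Theorem~\ref{thm:exist} supplies its interior part.
\item The Choptuik solution also appears as the longitudinal mode of a
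  Proca field \cite{GarManVui03}. This is analogous to what happens
  here, as a constant in $\phi$ gives the Maxwell field an effective
  mass.
\end{itemize}
The renormalisation picture that we use goes back to
\cite{KoiHarAda95,Gundlach97}, and the periodic fine structure to
\cite{Gundlach97,HodPiran97b}.

\subsection{Plan of this paper}

Sec.~\ref{sec:system} gives the field equations and an exact identity
for the charge. Sec.~\ref{sec:map} defines a renormalisation map on
null data. Sec.~\ref{sec:unconditional} contains the unconditional
results and Sec.~\ref{sec:scaling} the scaling law. We conclude in
Sec.~\ref{sec:conclusions}. Three lemmas are proved in the Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Einstein-Maxwell-charged scalar system}
\label{sec:system}

\subsection{Field equations in null coordinates}

We use the conventions of \cite{GunMar25}, except that our $\phi$ is
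larger by a factor $\sqrt{4\pi}$. The metric is
\begin{equation}
ds^2=-2G\,du\,dv+R^2d\Omega^2,
\end{equation}
with the regular centre at $v=u$. The electromagnetic potential is
$A\,du$, and $D_u:=\partial_u+iqA$. The Hawking mass is given by
$2M/R=1+2R_{,u}R_{,v}/G$. The field equations are
\begin{align}
\label{rayv}
(R_{,v}/G)_{,v}&=-R|\phi_{,v}|^2/G,\\
\label{rayu}
(R_{,u}/G)_{,u}&=-R|D_u\phi|^2/G,\\
\label{Ruv}
(RR_{,u})_{,v}&=(RR_{,v})_{,u}=-{G\over2}\left(1-{Q^2\over R^2}\right),\\
\label{Guv}
(\ln G)_{,uv}&={2GM\over R^3}-{2GQ^2\over R^4}
-2\Real(\phi^*_{,v}D_u\phi),\\
\label{wave}
(RD_u\phi)_{,v}&=-R_{,u}\phi_{,v}+{iqGQ\phi\over2R},\\
\label{maxwell}
Q_{,v}&=qR^2\,\Imag(\phi^*\phi_{,v}),\quad A_{,v}={GQ\over R^2}.
\end{align}
At the centre $R=Q=A=0$ and $G=2R_{,v}^2$. By (\ref{Ruv}),
$R_{,u}<0$ in any solution with $|Q|<R$. A marginally outer-trapped
surface (MOTS) is a sphere with $R_{,v}=0$, so that $R=2M$.

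\subsection{The effect of a constant offset on the charge}

For real functions $f$ and $h$, define
\begin{align}
S[f]&:=\int_u^vR^2f_{,v}\,dv,\\
W[f,h]&:=\int_u^vR^2(fh_{,v}-hf_{,v})\,dv.
\end{align}
If $f$ obeys the uncharged wave equation, then also
\begin{equation}
\label{Su}
S[f]_{,u}=-R^2f_{,u}.
\end{equation}
Let $z=\psi_0+i\chi_0$ be a constant and write
$\phi=z+\tilde\psi+i\tilde\chi$. Then (\ref{maxwell}) gives the exact
identity
\begin{equation}
\label{identity}
{Q\over q}=-\chi_0S[\tilde\psi]+W[\tilde\psi,\tilde\chi]
+\psi_0S[\tilde\chi].
\end{equation}
Its three terms will become the three terms of (\ref{law}).

\subsection{Evolution of null data}

As data on a cone of constant $u$ we take
\begin{equation}
y=(\lambda,w):=\left(R_{,v},\,(R\phi)_{,v}\right).
\end{equation}
Put $\epsilon:=q^2$, $N:=Q/q$ and $\alpha:=A/q$. The evolution
equations are
\begin{align}
\label{evol1}
\lambda_{,u}&=-{GM\over R^2}+{\epsilon GN^2\over2R^3},\\
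\label{evol2}
w_{,u}&=\lambda_{,u}\phi-i\epsilon\left(\alpha w+{GN\phi\over2R}\right).
\end{align}
Where $\lambda>0$, everything on the right is obtained from $y$ by
integration from the centre. This is the eR formulation of
\cite{GunMar25}, in variables close to those of \cite{Chr86}. To cross
the horizon we use instead the free-evolution formulation of
\cite{GunMar25}. Appendix~\ref{app:centre} gives both, and proves the
following.

\begin{lemma}
\label{lem:flow}
Let a solution be regular on $u_0\le u\le u_1$, $u\le v\le v_1$, with
$u_1<v_1$ and with $\lambda>0$ on $u=u_0$. Then nearby solutions exist
on this domain, and depend smoothly on $\epsilon$ and on the data $y$
at $u_0$, with $C^k$ norms in $v$. If $\lambda>0$ throughout, the map
from the data at $u_0$ to the data at $u_1$ is a submersion. Smooth
data give smooth solutions.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
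\section{The renormalisation map}
\label{sec:map}

\subsection{The Choptuik solution}

Reiterer and Trubowitz \cite{ReiTru19} proved that there is a real
analytic solution $(R_*,G_*,\psi_*)$, with real scalar field and a
regular centre, on $u<0$, $u\le v<|u|/81$. Under
$\Theta(u,v):=(\Lambda u,\Lambda v)$, its metric is multiplied by
$\ell^2$ and $\psi_*$ changes sign. The constants are
\begin{equation}
\ln\ell=-1.7227\ldots,\qquad\ln\Lambda=-1.0575\ldots.
\end{equation}
Thus $\Theta$ is half an echo, and $v=0$ is the past light cone of the
singularity. We need two consequences.

First, (\ref{Ruv}) gives $R\lambda={1\over2}\int_u^vG\,du$ for $v<0$,
and so $\lambda>0$ for $v\le0$. By self-similarity there is then a
$b>0$ such that $\lambda>0$ for $v\le b|u|/\Lambda$.

Secondly, $S_*:=S[\psi_*]$ obeys $S_*\circ\Theta=-\ell^2S_*$. On $v=0$
we can therefore write
\begin{equation}
\label{fdef}
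S_*=-R_*^2f(\ln R_*),\qquad f(\tau+\ln\ell)=-f(\tau),
\end{equation}
with $f$ analytic. It is not identically zero. If it were, (\ref{Su})
and (\ref{rayu}) would make $R_{,u}/G$ a non-zero constant on $v=0$,
whereas $\Theta$ multiplies this quantity by $\Lambda/\ell\ne1$.

\subsection{Definition and linearisation}

Let ${\cal X}:=C^k([-1,b],\mathbb{R}\times\mathbb{C})$ be the space of
data on $u=-1$. We evolve to $u=-\Lambda$, and rescale:
\begin{equation}
({\cal R}_\epsilon y)(v):={\Lambda\over\ell}\,
(\lambda,-w)(-\Lambda,\Lambda v).
\end{equation}
The rescaled solution has coupling $\ell^2\epsilon$. Hence the data
$y_n$ on $u=-\Lambda^n$, rescaled $n$ times, obey
$y_{n+1}={\cal R}_{\epsilon\ell^{2n}}y_n$. The Choptuik data $y_*$ are
a fixed point of ${\cal R}_0$.

Adding $z$ to $\phi$ acts on data as
$T_z(\lambda,w):=(\lambda,w+z\lambda)$, and
${\cal R}_0T_z=T_{-z}{\cal R}_0$. We write
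\begin{equation}
\label{xidef}
y_n=T_{(-1)^nz}(y_*+\xi_n).
\end{equation}
By Lemma~\ref{lem:flow}, for $\xi_n$ in a fixed ball and
$\epsilon\ell^{2n}$ small,
\begin{equation}
\label{recursion}
\xi_{n+1}=\Phi(\xi_n)+\epsilon\ell^{2n}h_n(\xi_n).
\end{equation}
Here $\Phi(\xi):={\cal R}_0(y_*+\xi)-y_*$ does not depend on $z$. The
$h_n$ and their derivatives are bounded uniformly in $n$.

At $\epsilon=0$ the field $\chi$ obeys the linear wave equation.
Writing $\Imag\xi$ for the imaginary part of the $w$-component, we
therefore have
\begin{equation}
\label{Bdef}
\Imag\Phi(\xi)={\cal B}(\xi)\,\Imag\xi,
\end{equation}
where ${\cal B}(\xi)$ evolves and rescales a test field on the
spacetime with data $y_*+\xi$. The linearisation ${\cal L}:=D\Phi(0)$
splits into a real sector and the imaginary sector ${\cal B}(0)$. The
symmetries of the uncharged system give the six eigenvectors in
Table~\ref{table:modes}.

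\begin{table}
\begin{tabular}{l|l|c}
Symmetry & Sector & Eigenvalue\\
\hline
translation of $u$ and $v$ & real & $\Lambda^{-1}$\\
dilation of $u$ and $v$ & real & $1$\\
unit of length & real & $1$\\
$\psi\to\psi+\text{const}$ & real & $-1$\\
phase rotation & imaginary & $1$\\
$\chi\to\chi+\text{const}$ & imaginary & $-1$
\end{tabular}
\caption{Symmetry modes of ${\cal L}$. The last one carries charge
  once $q\ne0$.}
\label{table:modes}
\end{table}

\begin{lemma}
\label{lem:spectrum}
For large $k$, the spectrum of ${\cal L}$ in $|\zeta|\ge\ell^2$
consists of finitely many eigenvalues of finite multiplicity. They do
not depend on $k$, and their generalised eigenvectors are smooth.
\end{lemma}

The proof is in Appendix~\ref{app:spectrum}. We fix such a $k$.

\subsection{Critical solutions with an offset}

We call a solution {\em critical with offset $z$} if (\ref{xidef})
holds with $\xi_n=O(\theta^n)$ for some $\theta<1$, and $\lambda>0$ in
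the past of these cones. We allow for a constant phase rotation, an
affine change of $u$ and $v$, and a change of the unit of length, and
from now on assume that these have been made. This is the usual notion
of approaching the Choptuik solution up to decaying modes, except that
$z$ need not vanish.

The offset is not a gauge effect. As $A=0$ at the centre, $\phi$ is
compared at different times there by parallel transport. It
asymptotically moves along a straight line, and $|\chi_0|$ is the
distance of that line from the origin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Charged Choptuik singularities}
\label{sec:unconditional}

\subsection{Existence}

Let $L:=|u|^{\ln\ell/\ln\Lambda}$ be the local length scale, so that
$L=\ell^n$ on $u=-\Lambda^n$.

\begin{theorem}
\label{thm:exist}
For every $q\ne0$ and $z\in\mathbb{C}$ there is a smooth solution on
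$-1\le u<0$, $u\le v\le b|u|$ that is critical with offset $z$. Its
charge is
\begin{equation}
Q=-q\chi_0S_*+O(L^3).
\end{equation}
In particular, on the past light cone of the singularity,
\begin{equation}
\label{Qcone}
Q=qR^2\left[\chi_0f(\ln R)+O(R)\right].
\end{equation}
\end{theorem}

\begin{proof}
By a choice of the unit of length we can make $\epsilon$ as small as we
wish. We use the Lyapunov-Perron method (see, for example,
\cite{Irwin70}). Choose $\theta\in(\ell^2,\ell)$ such that ${\cal L}$
has no spectrum on $|\zeta|=\theta$. Let $P_+$ be the finite-rank
spectral projector for $|\zeta|>\theta$, and $P_-:=1-P_+$. Write
(\ref{recursion}) as $\xi_{n+1}={\cal L}\xi_n+f_n(\xi_n)$. For small
$\eta\in P_-{\cal X}$, consider
\begin{align}
\label{LP}
\xi_n={\cal L}^n\eta&+\sum_{j<n}{\cal L}^{n-1-j}P_-f_j(\xi_j)\nonumber\\
&-\sum_{j\ge n}{\cal L}^{n-1-j}P_+f_j(\xi_j).
\end{align}
Because of the spectral gap, the two sums are bounded operators in the
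norm $\sup_n\theta^{-n}\|\cdot\|$. We have
$f_n(0)=O(\epsilon\ell^{2n})$ and $Df_n=O(\|\xi\|+\epsilon)$. Hence the
right-hand side is a contraction on a small ball, and its fixed point
solves (\ref{recursion}).

Take $\eta=0$. Then $\xi_0$ lies in the range of $P_+$, and is smooth
by Lemma~\ref{lem:spectrum}. By Lemma~\ref{lem:flow}, the rescaled
solution is within $O(\theta^n)$ of the shifted Choptuik solution
throughout the $n$-th step. So $\tilde\psi-\psi_*$, $\tilde\chi$ and
$R/R_*-1$ are $O(L)$, as are their rescaled $v$-derivatives. Now use
(\ref{identity}) and (\ref{fdef}).
\end{proof}

For $\chi_0\ne0$, the electric field $Q/R^2$ therefore oscillates with
finite amplitude up to the singularity. The mode expansion of
\cite{GunMar96} would have it decay as $L^\kappa$.

\subsection{Small black holes from a short pulse}

We now close off the singularity with a thin ingoing pulse. The
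focusing mechanism is Christodoulou's \cite{Chr91,Chr09}; see
\cite{AnLim22} for the charged field.

\begin{theorem}
\label{thm:pulse}
Take a solution from Theorem~\ref{thm:exist}. For every small $r>0$,
its data on $u=-1$ have a smooth perturbation, supported in $v>0$,
whose development contains a MOTS with
\begin{equation}
2M=r+O(r^2),\quad Q=qr^2\left[\chi_0f(\ln r)+O(r)\right].
\end{equation}
The perturbations of $\phi$ and $R$ tend to zero in $H^1$ as $r\to0$.
\end{theorem}

\begin{proof}
Let $R(u_r,0)=r$, and put $E:=R\lambda(u_r,0)>0$. As $\ell^2<\Lambda$,
$E\to0$ as $r\to0$. Choose a real $h\in C_c^\infty(0,1)$ with
$\int h'^2=1$. On $u=-1$, keep $G$, add
\begin{equation}
{\sqrt{E\delta}\over R(-1,0)}\,h(v/\delta)
\end{equation}
to $\phi$, and solve (\ref{rayv}) for $R$. These changes are
$O(\sqrt E)$ in $H^1$. Across the pulse, $R\lambda$ drops by
$E+O(\sqrt\delta)$. From here on, constants may depend on $r$ but not
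on $\delta$.

Fix $u_1\in(u_r,0)$, and consider $-1\le u\le u_1$, $0\le v\le\delta$.
Suppose that
\begin{equation}
Y:=\left(R,\ln G,\phi,A,Q,R_{,u},D_u\phi,(\ln G)_{,u}\right)
\end{equation}
stays within a small fixed distance of its unperturbed value $Y(u,0)$.
Then (\ref{Ruv}) gives $\lambda=O(1)$. The wave equation, in the form
\begin{equation}
D_u(R\phi_{,v})=-\lambda D_u\phi-{iqGQ\phi\over2R},
\end{equation}
gives $\phi_{,v}=O(\delta^{-1/2})$. By (\ref{Ruv})--(\ref{maxwell}),
each entry of $Y$ other than $\ln G$ has a $v$-derivative of order
$1+|\lambda|+|\phi_{,v}|$. We recover $\ln G$ by integrating
$(\ln G)_{,u}$ from $u=-1$. Hence $Y(u,v)-Y(u,0)=O(\sqrt\delta)$. For
small $\delta$ this improves the supposed bound, so the solution exists
and obeys this estimate on the whole rectangle.

Integrating (\ref{Ruv}) in $u$ now gives
\begin{equation}
R\lambda(u,\delta)=R\lambda(u,0)-E+O(\sqrt\delta).
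\end{equation}
As $(R\lambda)_{,u}<0$, this vanishes at some
$u=u_r+O(\sqrt\delta)$. There, $R$ and $Q$ are within $O(\sqrt\delta)$
of their values at $(u_r,0)$. Choose $\delta$ so that these errors are
below $r^3$, and use (\ref{Qcone}).
\end{proof}

For $\chi_0\ne0$, the ratio $Q/(qM^2)$ thus takes both signs, and does
not tend to zero with $M$. These perturbations are not small in $C^k$,
which is why $\gamma$ does not appear.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type-II critical collapse}
\label{sec:scaling}

\subsection{Assumptions}
\label{sec:assumptions}

We count eigenvalues with algebraic multiplicity.

{\bf (H1)} The eigenvalues of ${\cal L}$ with $|\zeta|\ge1$ are those
of Table~\ref{table:modes} and one more,
$\sigma=\ell^{-1/\gamma}>\Lambda^{-1}$, whose eigenvector $e$ is in the
real sector.

{\bf (H2)} The rest of the spectrum of ${\cal B}(0)$ has a single
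element of largest modulus, a simple eigenvalue $\rho=\ell^\kappa$,
with $\rho>\ell^2$ and $\rho\sigma>1$. We call its eigenvector $e_1$.

{\bf (H3)} For $s>0$, the real solution ${\cal U}_s$ generated by the
growing mode (defined below) contains a MOTS on which
$R^2\nabla_a\psi\nabla^a\psi<1$.

The numerical values \cite{Gundlach97,GunMar96} are
$\sigma\simeq100$ and $\rho\simeq0.54$, while $\Lambda^{-1}\simeq2.9$.
We take $\rho$ to be positive because $Q$ has one sign in the small-$q$
simulations of \cite{GunMar25}. (H2) is needed only for the second term
of (\ref{law}). (H3) is needed only for
Proposition~\ref{prop:nonzero}. It holds if ${\cal U}_s$ forms a black
hole that settles down to Schwarzschild.

\subsection{The limiting solutions}

A {\em family} is a $C^2$ curve $p\mapsto y(p)$ of smooth data on a
fixed cone. Suppose that the solution at $p_*$ is critical with offset
$z$. We define $\xi_n(p)$ by (\ref{xidef}), using the coordinates,
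phase, unit of length and offset of that solution for all $p$.

\begin{lemma}
\label{lem:limit}
Assume (H1). Then $\sigma^{-n}\partial_p\xi_n(p_*)\to ce$ for some
constant $c$. Suppose that $c\ne0$, and put $t:=c(p-p_*)$. For
$t=s\sigma^{-n}$, uniformly in small $|s|$,
\begin{equation}
\xi_n(p)\to U(s)\quad\text{as }n\to\infty.
\end{equation}
The curve $U$ is real and independent of the family and of $q$, with
$U(s)=se+O(s^2)$ and $\Phi(U(s))=U(\sigma s)$. If (H2) also holds,
there is a constant $\chi_1$ such that
\begin{equation}
\rho^{-n}\,\Imag\xi_n(p)\to\chi_1Z(s).
\end{equation}
The curve $Z$ is also independent of the family and of $q$, with
$Z(0)=e_1$ and ${\cal B}(U(s))Z(s)=\rho Z(\sigma s)$.
\end{lemma}

The proof is in Appendix~\ref{app:limit}. We call the family {\em
transversal} if $c\ne0$.

For $s>0$, let ${\cal U}_s$ be the maximal development of the real
solution whose rescaled data on $u=-\Lambda^{-m}$ are
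$y_*+U(s\sigma^{-m})$ for all large $m$. Let $\Psi_s$ be its scalar
field. Let $\Upsilon_s$ be the test field on ${\cal U}_s$ whose
rescaled data on the same cones are $\rho^{-m}Z(s\sigma^{-m})$. These
definitions are consistent by the functional equations for $U$ and $Z$,
which also give
\begin{gather}
R_{\sigma s}=\ell^{-1}R_s\circ\Theta,\qquad
\Psi_{\sigma s}=-\Psi_s\circ\Theta,\nonumber\\
\label{scalingU}
\Upsilon_{\sigma s}=-\rho^{-1}\Upsilon_s\circ\Theta.
\end{gather}

To label points of the apparent horizon in a scale-invariant way,
define $a$ by $\sigma^a=\Lambda^{-1}$, and consider the ingoing rays
$v=\beta s^a$. By (\ref{Ruv}), such a ray contains at most one MOTS,
and $\lambda$ has a simple zero there. Let ${\cal O}$ be the set of
$(\ln s,\beta)$ for which the ray in ${\cal U}_s$ contains a MOTS. This
set is open, and is periodic in $\ln s$ with period
\begin{equation}
\Pi:=\ln\sigma\simeq4.6.
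\end{equation}
With $\mu:=(2+\kappa)\gamma$, we define functions on ${\cal O}$ by
evaluating on this MOTS:
\begin{align}
F_M&:=s^{-\gamma}R_s/2,&F_0&:=-s^{-2\gamma}S[\Psi_s],\nonumber\\
\label{Fdef}
F_1&:=s^{-\mu}W[\Psi_s,\Upsilon_s],&F_2&:=s^{-\mu}S[\Upsilon_s].
\end{align}
We have $\sigma^\gamma=\ell^{-1}$ and $\sigma^\mu=\ell^{-2}\rho^{-1}$.
So (\ref{scalingU}) shows that under $\ln s\to\ln s+\Pi$,
\begin{equation}
\label{parity}
(F_M,F_0,F_1,F_2)\to(F_M,-F_0,F_1,-F_2).
\end{equation}

\subsection{The mass and charge scaling laws}

\begin{theorem}
\label{thm:scaling}
Assume (H1), and take a transversal family with offset
$\psi_0+i\chi_0$. Let $t\to0_+$, with $(\ln t,\beta)$ staying in a
compact subset of ${\cal O}$ modulo $\Pi$. Then the solution with
parameter $p$ contains a MOTS on the ray $v=\beta t^a$, and there
\begin{align}
\label{Mlaw}
M&=t^\gamma\left[F_M+o(1)\right],\\
\label{Qlaw}
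Q&=q\,t^{2\gamma}\left[\chi_0F_0+o(1)\right].
\end{align}
If (H2) also holds, then more precisely
\begin{align}
\label{Qlaw2}
{Q\over q}={}&\chi_0t^{2\gamma}\left[F_0+o(1)\right]\nonumber\\
&+t^\mu\left[\chi_1(F_1+\psi_0F_2)+o(1)\right].
\end{align}
The functions are evaluated at $(\ln t,\beta)$, and the errors are
uniform.
\end{theorem}

\begin{proof}
Write $t=s\sigma^{-n}$ with $1\le s<\sigma$, and rescale the solution
$n$ times. The ray becomes $v=\beta s^a$, the coupling becomes
$\epsilon\ell^{2n}$, and the offset becomes $(-1)^nz$.

Fix $m$ so large that Lemma~\ref{lem:limit} applies to $s\sigma^{-m}$,
and that $\beta s^a<b\Lambda^{-m}$. By compactness, one $m$ serves for
all $(s,\beta)$ in question. The data $\xi_{n-m}$ converge to
$U(s\sigma^{-m})$. By Lemma~\ref{lem:flow}, the rescaled solution with
its offset removed converges to ${\cal U}_s$ on the causal past of a
neighbourhood of the MOTS. The simple zero of $\lambda$ persists, and
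its location converges.

Hence $\tilde\psi\to\Psi_s$ and $\tilde\chi\to0$. Up to an error
$O(\ell^{2n})$, $\tilde\chi$ is the linear evolution of
$\Imag\xi_{n-m}$ on a spacetime that converges to ${\cal U}_s$. Under
(H2), therefore, $\tilde\chi=\rho^n[\chi_1\Upsilon_s+o(1)]$.

We insert this into (\ref{identity}) and undo the rescaling. This gives
$M=\ell^n[R_s/2+o(1)]$ and
\begin{align}
{Q\over q\ell^{2n}}={}&-(-1)^n\chi_0\left(S[\Psi_s]+o(1)\right)
+o(\rho^n)\nonumber\\
&+\chi_1\rho^n\left(W[\Psi_s,\Upsilon_s]
+(-1)^n\psi_0S[\Upsilon_s]\right).
\end{align}
Without (H2), the terms containing $\rho^n$ are replaced by $o(1)$.
Finally, $\ell^n=(t/s)^\gamma$ and $\rho^n=(t/s)^{\kappa\gamma}$, and
(\ref{parity}) absorbs the factors $(-1)^n$.
\end{proof}

In any other unit of length, $M$ acquires a family-dependent factor
$L_0$, and $Q/q$ a factor $L_0^2$.

\subsection{The leading term does not cancel}

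\begin{proposition}
\label{prop:nonzero}
Assume (H1) and (H3), and fix $s>0$. The apparent horizon of
${\cal U}_s$ has a segment on which $R^2\nabla_a\psi\nabla^a\psi<1$ and
$M$ is not constant. On any such segment, $F_0\ne0$ for an open and
dense set of values of $M$.
\end{proposition}

\begin{proof}
Write $\psi=\Psi_s$, and let the horizon be $u=u_h(v)$. On it,
(\ref{rayv}) and (\ref{Ruv}) give $\lambda_{,v}=-R\psi_{,v}^2$ and
$\lambda_{,u}=-G/(2R)$. Hence $u_h'=-2R^2\psi_{,v}^2/G$. Using
(\ref{Su}) and $\nabla_a\psi\nabla^a\psi=-2\psi_{,u}\psi_{,v}/G$, the
derivatives along the horizon are
\begin{align}
{dM\over dv}&=-{R^2R_{,u}\over G}\,\psi_{,v}^2\ge0,\\
{dS[\psi]\over dv}&=R^2\psi_{,v}
\left(1-R^2\nabla_a\psi\nabla^a\psi\right).
\end{align}
Where the bracket is positive, $S[\psi]$ is therefore constant on an
interval if and only if $M$ is. So $S[\psi]$ is a continuous function
of $M$ that is not constant on any interval. This proves the second
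statement.

For the first, take the maximal interval $(v_1,v_2)$ around the MOTS of
(H3) on which the bracket is positive. If $M$ were constant there,
$\psi_{,v}$ would vanish and $u_h$ would be constant. The point
$(u_h,v_1)$ lies in the past of this segment, and so is regular. By
continuity $\lambda=\psi_{,v}=0$ there. It is therefore not the centre,
but a MOTS at which the bracket equals 1. This contradicts maximality.
\end{proof}

Suppose that $\chi_0\ne0$ and $F_0(\ln s,\beta)\ne0$. Along the
sequence $t=s\sigma^{-n}$, Theorem~\ref{thm:scaling} then gives
\begin{equation}
(-1)^n{Q\over qM^2}\to\chi_0\,{F_0\over F_M^2}(\ln s,\beta)\ne0.
\end{equation}
So the charge alternates in sign, and no law with an exponent larger
than $2\gamma$ can hold.

\subsection{The offset is generically non-zero}

\begin{theorem}
\label{thm:generic}
Assume (H1), and fix $q\ne0$. Give the space of families the topology
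that is $C^2$ in $p$ and $C^\infty$ in $v$. Then the transversal
families form a non-empty open set. Those with $\chi_0\ne0$ are open
and dense in it.
\end{theorem}

\begin{proof}
For an example, perturb the data of Theorem~\ref{thm:exist} in the
direction $T_ze$. Then $c\to1$ as $\epsilon\to0$.

Now take any transversal family. Restart the count of steps at a large
even $n_0$, so that $\epsilon$ and $\xi_0(p_*)$ are small. Choose
$\theta<1$ larger than $\ell^2$, than the decay rate of $\xi_n(p_*)$,
and than the modulus of every stable eigenvalue. The range of $P_+$ is
now spanned by $e$ and the six symmetry modes.

Let $\nu$ stand for the five real parameters of the neutral symmetries:
dilation, unit of length, phase, $\psi_0$ and $\chi_0$. We repeat the
construction (\ref{LP}) around the image of $y_*$ under these
symmetries. The small change of ${\cal L}$ under a dilation is included
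in $f_n$. This gives critical data $\Gamma(\nu,\eta)$ that depend
smoothly on $\nu$, $\eta$ and $\epsilon$.

At $\epsilon=0$, $\eta=0$ and the given value of $\nu$, the derivative
of $\Gamma$ is an isomorphism onto $T_z$ applied to the sum of the
neutral and stable subspaces. For small $\epsilon$, the image of
$\Gamma$ is therefore a submanifold ${\cal W}$ of codimension two, on
which $\chi_0$ is one of the coordinates. By uniqueness of the fixed
point of (\ref{LP}), ${\cal W}$ contains the given critical solution.
Vectors tangent to ${\cal W}$ stay bounded under the linearised
iteration.

Let ${\cal E}_\delta$ take initial data to the rescaled data at step
$n_0$, after a translation of $u$ and $v$ by $\delta$. Under the
linearised iteration, the $p$- and $\delta$-derivatives of
${\cal E}_\delta(y(p))$ grow exactly as $\sigma^n$ and $\Lambda^{-n}$
in the $C^{k-1}$ norm. So no non-trivial combination of them is tangent
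to ${\cal W}$. By the implicit function theorem, every nearby family
meets ${\cal W}$ at a nearby $(p,\delta)$, with a nearby value of
$\chi_0$. The constant $c$ is continuous, being a locally uniform limit
of continuous functions. This proves both openness statements.

By Lemma~\ref{lem:flow}, ${\cal E}_0$ is a submersion. Hence $\chi_0$
has non-zero differential on ${\cal E}_0^{-1}({\cal W})$. As smooth
functions are dense in $C^k$, we can choose three smooth variations of
the initial data on whose span $\chi_0$ and the two defining functions
of ${\cal W}$ have independent differentials. This span contains
arbitrarily small vectors that keep $y(p_*)$ in
${\cal E}_0^{-1}({\cal W})$ and change $\chi_0$. Adding one of them to
the whole family proves density.
\end{proof}

\subsection{Comparison with simulations}

Simulations have measured $\mu\simeq0.88$. This does not contradict
(\ref{Qlaw2}), because the exponents differ only by
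$\kappa\gamma\simeq0.135$. Over fifteen decades of fine-tuning, the
first term gains a factor of only about 100 on the second. A small
offset can therefore stay hidden down to machine precision.

If $F_1$ has one sign, as the small-$q$ results of \cite{GunMar25}
indicate, then sign changes that persist at high fine-tuning must come
from the offset. They can come from $\chi_0F_0$, with exponent
$2\gamma$, or from $\psi_0F_2$, with exponent $\mu$. In both cases the
full period in $\ln t$ is $2\Pi\simeq9.2$, twice that of the mass. We
have not computed the offsets of the families in
\cite{GunMar25,MitGunMar26}, so we cannot say which term dominates
there.

There is a simple test. Add an imaginary constant $i\chi_0$ to a real
family. In the limit $q\to0$ the geometry is unchanged, and
$Q/q=-\chi_0S[\psi]$ exactly. Any code for the real scalar field can
therefore compute $F_0$ with one extra quadrature. In a charged
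simulation, $\psi_0$ and $\chi_0$ can be read off from the path of the
central value of $\phi$ in the complex plane.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}

The gauge coupling breaks the shift symmetry of the scalar field, but
it is irrelevant on small scales. The symmetry is therefore restored at
the singularity, and leaves a complex constant that remembers the
initial data. The limiting geometry does not depend on this constant,
but the charge does, at leading order.

We have proved that every value of the constant occurs, and that it
gives rise to singularities and to small black holes whose charge is
proportional to their area. Under (H1)--(H3), we have proved that the
generic exponent of the charge on the apparent horizon is $2\gamma$.
The inequality conjectured in \cite{GunMar96} is then saturated already
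in scalar electrodynamics. The fine structure is universal at leading
order, up to a factor, and has twice the period previously expected.
The family-dependence enters through the coefficients in (\ref{law}).

Several questions remain open. We have not proved (H1)--(H3), nor
continued the solutions of Theorem~\ref{thm:exist} to null infinity.
Proposition~\ref{prop:nonzero} gives $F_0\ne0$ at generic points of the
horizon, but not at a prescribed one, and it gives no lower bound.
Theorem~\ref{thm:scaling} holds at fixed $\beta$, that is, while the
black hole is forming. We make no claim about the final charge, which
may include later accretion. Finally, (\ref{identity}) holds in $D$
dimensions with $R^{D-2}$ in place of $R^2$. We therefore expect the
charge to scale as the horizon area also in the 4+1 system of
\cite{MitGunMar26}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
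\section{Evolution with a regular centre}
\label{app:centre}

This Appendix proves Lemma~\ref{lem:flow}. Let $x:=v-u$ and
\begin{equation}
({\cal A}_jf)(v):=\int_0^1s^jf(u+sx)\,ds.
\end{equation}
This operator is bounded on each $C^l$, and is strongly continuous in
$u$. As $(x{\cal A}_jf)_{,v}=f-j{\cal A}_jf$, the operator
$x{\cal A}_j$ maps $C^{k-1}$ to $C^k$.

Write $R=x\check R$, $N=x^3\check N$, $M=x^3\check M$ and $G=g\lambda$.
Integrating (\ref{rayv}), (\ref{Ruv}) and (\ref{maxwell}) from the
centre gives
\begin{align}
\check R&={\cal A}_0\lambda,\qquad\phi={\cal A}_0w/\check R,\\
\check N&={\cal A}_2\left[\check R^2\,\Imag(\phi^*\phi_{,v})\right],\\
\alpha&=x^2{\cal A}_1\left[G\check N/\check R^2\right],\\
\label{geq}
\ln g&=\ln2\lambda(u,u)
+x^2{\cal A}_1\left[\check R|\phi_{,v}|^2/\lambda\right],\\
\label{Meq}
\check M&={1\over2g}{\cal A}_2\left[{g\check R^2|\phi_{,v}|^2\over\lambda}
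+{\epsilon Gx^2\check N^2\over\check R^2}\right].
\end{align}
If $y\in C^k$ and $\lambda>0$, then $\check R$, $\phi$, $g$, $\alpha$,
$x\check N$ and $x\check M$ are all in $C^k$. Hence so are the
right-hand sides of (\ref{evol1}) and (\ref{evol2}). As usual, the
remaining field equations follow from the Bianchi identities and
regularity at the centre.

These formulas make sense also for $x<0$. We can therefore regard
(\ref{evol1}) and (\ref{evol2}) as an ODE in the fixed Banach space
$C^k([u_0,v_1])$. Its vector field is continuous in $u$ and analytic in
$(y,\epsilon)$, so its short-time flow is a smooth local
diffeomorphism. The values for $v\ge u$ do not depend on those for
$v<u$. Following the flow by restriction to $v\ge u$ thus gives the
physical evolution, and this composition is a submersion. A given
solution with $\lambda>0$ is covered by finitely many such steps. Each
higher $v$-derivative obeys an equation that is linear in that
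derivative, so smoothness persists.

If $\lambda$ has zeros, we use (\ref{geq}) only on the initial cone,
and add $\ln G$ to the evolved variables. We replace (\ref{Meq}) by
\begin{align}
R_{,u}&=-{1\over2\check R}{\cal A}_0
\left[G\left(1-{\epsilon x^4\check N^2\over\check R^2}\right)\right],\\
\check M&={\cal A}_2\left[-{\check R^2R_{,u}|\phi_{,v}|^2\over G}
+{\epsilon\lambda x^2\check N^2\over2\check R^2}\right],\\
D_u\phi&={1\over\check R}{\cal A}_0\left[-R_{,u}\phi_{,v}
+{i\epsilon Gx^2\check N\phi\over2\check R}\right].
\end{align}
We obtain $(\ln G)_{,u}$ by integrating (\ref{Guv}), whose right-hand
side is now in $C^{k-1}$. The starting value at the centre is
$(\ln G)_{,u}=\lambda_{,v}/\lambda$. This follows from (\ref{rayv}) and
from $G=2\lambda^2$ and $\lambda_{,u}=0$ there.

The result is again an analytic ODE in $C^k$, and it requires only
$\check R>0$. Physical solutions satisfy it, and so coincide with its
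solutions by uniqueness. By the standard continuation criterion
\cite{Kommemi13}, they exist as long as its solutions do. This gives
smooth dependence through the horizon.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The essential spectrum}
\label{app:spectrum}

This Appendix proves Lemma~\ref{lem:spectrum}. At $\epsilon=0$ the
evolution equations are $y_{,u}=-\lambda\,(gM/R^2)\,(1,\phi)$. Their
linearisation about the Choptuik solution has the form
\begin{equation}
\delta y_{,u}=P(u,v)\,\delta y+{\cal K}_u\delta y.
\end{equation}
The smooth matrix $P$ comes from varying the explicit factor $\lambda$.
The operator ${\cal K}_u$ comes from varying $R$, $\phi$ and $gM$, and
is bounded on $C^k$. These three quantities are built from integrals
whose integrands are $C^k$ away from the centre, because
$R\phi_{,v}=w-\lambda\phi$. Hence ${\cal K}_u$ maps $C^k$ boundedly to
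$C^{k+1}$ on $v-u\ge\delta$, for every $\delta>0$.

Apply Duhamel's formula, with ${\cal K}_u\delta y$ as the source, to
find $\delta y$ on $u=-\Lambda$, $v\ge-\Lambda$. The contribution from
$u\le-\Lambda-\delta$ is bounded in $C^{k+1}$, and so is a compact
operator on $C^k$. The remaining contribution has norm $O(\delta)$. The
whole source term is therefore compact, and
\begin{equation}
({\cal L}\xi)(v)=J(v)\,\xi(\Lambda v)+\text{compact},
\end{equation}
where the smooth matrix $J$ does not depend on $k$. Modulo compact
terms, ${\cal L}$ takes the $k$-th derivative $\xi^{(k)}$ to
$\Lambda^kJ(v)\xi^{(k)}(\Lambda v)$. So its essential spectral radius
is at most $\Lambda^k\sup|J|$, which is below $\ell^2$ for large $k$.

For $k'>k$, the two resolvents agree on $C^{k'}$ for large $|\zeta|$.
By meromorphic continuation they agree for $|\zeta|\ge\ell^2$, and so
do the finite-rank spectral projectors. As $C^{k'}$ is dense in $C^k$,
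these projectors have the same ranges, which are therefore smooth.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence to the limiting solutions}
\label{app:limit}

This Appendix proves Lemma~\ref{lem:limit}. By (H1),
$\sigma^{-j}{\cal L}^j$ converges to the projector onto $e$, and
${\cal B}(0)^j$ is bounded. The discrete Gronwall inequality then gives
the following. A product of $m$ operators whose distances from
${\cal L}$ have bounded sum is $O(\sigma^m)$. The corresponding product
near ${\cal B}(0)$ is $O(1)$. By Lemma~\ref{lem:flow} we may start the
iteration at any fixed large step.

{\em The growing mode.} Let $\xi_j^c:=\xi_j(p_*)=O(\theta^j)$, with
$\theta\ge\ell^2$. The linearisation $M_j$ of (\ref{recursion}) at
$\xi^c_j$ is ${\cal L}+O(\theta^j)$. So $X_j:=\sigma^{-j}\partial_p
\xi_j(p_*)$ is bounded, and obeys
$X_{j+1}=\sigma^{-1}{\cal L}X_j+O(\theta^j)$. Hence it converges to a
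multiple $ce$ of $e$.

The difference $d_j:=\xi_j(p)-\xi_j^c$ obeys
$d_{j+1}=M_jd_j+O(\|d_j\|^2)$. For $t=s\sigma^{-n}$ with $s$ small, and
$j\le n$, induction gives
\begin{equation}
\label{dj}
d_j=(p-p_*)\sigma^jX_j+O(t^2\sigma^{2j})=O(\sigma^{j-n}).
\end{equation}

Define $U(s):=\lim_m\Phi^m(s\sigma^{-m}e)$. Two consecutive terms of
this sequence are $m$-th iterates of points at distance
$O(s^2\sigma^{-2m})$. They therefore differ by $O(s^2\sigma^{-m})$. So
the limit exists, and has the stated properties.

Now fix $m$ and let $n\to\infty$. By (\ref{dj}),
\begin{equation}
\xi_{n-m}(p)-U(s\sigma^{-m})=O(\sigma^{-2m})+o(1).
\end{equation}
After $m$ more steps, $\xi_n(p)-U(s)=O(\sigma^{-m})+o(1)$. As $m$ is
arbitrary, $\xi_n(p)\to U(s)$.

{\em The imaginary part at $p_*$.} By (\ref{recursion}) and
(\ref{Bdef}), $I_j:=\Imag\xi_j^c$ obeys
\begin{equation}
I_{j+1}={\cal B}(0)I_j+O\left(\theta^j\|I_j\|+\ell^{2j}\right).
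\end{equation}
As $I_j\to0$, we can sum its neutral components from $j=\infty$, and we
sum its stable components from the start. If $I_j=O(\vartheta^j)$, this
gives $I_j=O(\vartheta'^j)$ for any
$\vartheta'>\max(\theta\vartheta,\rho)$. After finitely many
repetitions the source term decays at a rate faster than $\rho^j$. By
(H2), $\rho^{-j}I_j$ then converges to a multiple $\chi_1e_1$ of $e_1$.

{\em The imaginary part at $p$.} We have
\begin{align}
\Imag d_{j+1}={}&{\cal B}(\xi_j(p))\,\Imag d_j
+O(\ell^{2j}\|d_j\|)\nonumber\\
&+\left[{\cal B}(\xi_j(p))-{\cal B}(\xi^c_j)\right]I_j.
\end{align}
By (\ref{dj}), the source terms are $O(\rho^j\sigma^{j-n})$. Products
of the ${\cal B}(\xi_j(p))$ are bounded, and $\rho\sigma>1$, so
$\Imag d_j=O(\rho^j\sigma^{j-n})$. For fixed $m$, therefore,
\begin{equation}
\rho^{m-n}\,\Imag\xi_{n-m}(p)=\chi_1e_1+O(\sigma^{-m})+o(1).
\end{equation}
After $m$ more steps,
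\begin{equation}
\rho^{-n}\,\Imag\xi_n(p)=\chi_1Z_m(s)
+O\left((\rho\sigma)^{-m}\right)+o(1),
\end{equation}
where
\begin{equation}
Z_m(s):=\rho^{-m}{\cal B}(U(s\sigma^{-1}))\cdots
{\cal B}(U(s\sigma^{-m}))\,e_1.
\end{equation}
As ${\cal B}(0)e_1=\rho e_1$, we have
$Z_{m+1}-Z_m=O((\rho\sigma)^{-m})$. The limit $Z:=\lim_mZ_m$ thus
exists and obeys the stated functional equation. Letting $m\to\infty$
completes the proof.

\end{document}
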